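\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\nn{\nonumber}
\def\drm{\text{d}}
\def\pa{\partial}

\begin{document}

\title{Brane selection principle with many scalars:\\ all admissible potentials, their black holes, and the integer weights of M theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the brane selection principle from one scalar in four dimensions to $n$ intersecting constituents, with $n-1$ scalars, in any dimension $D\ge4$, and solve the resulting reconstruction problem completely. The admissible scalar potentials form a linear space of dimension $2^n-1$, spanned by the known supergravity-type potential and by explicit Euler integrals. The smooth ones form a subspace of dimension one for $D\ge6$. For $D=4,5$ its dimension is two, unless all weights of the constituents are integers, in which case it is $n$. With more than one scalar, therefore, all local solutions of the problem extend smoothly only for the $U(1)^4$ and $U(1)^3$ sectors of M theory and one truncation of the former. Every admissible theory has an exact $(n+1)$-parameter family of charged solutions, which includes black holes. As an example, we obtain a neutral, asymptotically flat black hole with three scalar fields.
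\end{abstract}

\maketitle

\section{Introduction}

Reductions of M theory lead to a great many lower-dimensional models, which differ above all in their scalar potentials. Zloshchastiev \cite{Z05} proposed to select among them without choosing an internal manifold: the reduced theory should have a solution in which the dilaton depends on the transverse radius as it does in a $p$-brane. Using the method of Ref.~\cite{Z01}, he found the four-dimensional theories with one scalar and one vector that pass this test, together with their black holes (see also Ref.~\cite{Z04}). He further argued that regularity of the potential restricts the dilaton coupling to the supergravity values $a^2=0,\,1/3,\,1,\,3$.

The black holes of M theory, however, generally come from several intersecting branes and excite several scalars. We therefore consider the skeleton action
\ba
S&=&\int\drm^Dx\sqrt{-g}\,\Bigl[{\cal R}-\frac12\sum_{i=1}^nN_i(\pa\ln X_i)^2\nn\\
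&&\qquad-\frac14\sum_{i=1}^n\Xi_i(X)F_i^2+\Lambda(X)\Bigr],\label{action}
\ea
where $16\pi G=1$, $D\ge4$, $n\ge2$ and $F_i=\drm{\cal A}_i$. The scalars $X_i>0$ and the constant \emph{weights} $N_i>0$ obey
\be
\prod_iX_i^{N_i}=1,\qquad\sum_iN_i=\gamma\equiv\frac{2(D-2)}{D-3}.
\ee
Thus $\gamma=4$ for $D=4$, $\gamma=3$ for $D=5$, and $2<\gamma<3$ otherwise. We call the point $X_i=1$ the vacuum. The couplings $\Xi_i$ and $\Lambda$ are to be determined.

The one-scalar case $n=2$ is by now well understood. Potentials with exact black holes were studied in Refs.~\cite{GZ,An,AAM,Lu}, and Feng, L\"u and Wen \cite{FLW} obtained a two-parameter family for every $D$ and every $a$. The four-dimensional family has been embedded in ${\cal N}=2$ gauged supergravity \cite{FKN,AAGT}, and work on such models continues \cite{XL,No}.

Less is known for $n\ge3$. The gauged $U(1)^4$ and $U(1)^3$ supergravities have multi-charge black holes \cite{STU}, now known in four dimensions also with rotation \cite{ML}, but there the potential is fixed. The closest result to ours is that of Deshpande and Lunin \cite{DL}, who allowed any number of gauge fields and any $D$. They prescribed the form of the blackening function and found a potential which is unique up to a factor. This gives a many-field version of only one of the two terms found in Ref.~\cite{Z05}. The other term is the one which permits a horizon in the absence of charges.

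Below we leave the blackening function free and find all admissible potentials for all $n$, $D$ and $N_i$ (Sec.~\ref{sec:class}). We then determine the smooth ones (Sec.~\ref{sec:spec}). This shows that the quantization of $a$ claimed in Ref.~\cite{Z05} fails for one scalar, while a precise version of it holds for two or more. The black holes are given in Sec.~\ref{sec:bh}. To our knowledge the classification is new, and so are the solutions with $n\ge3$, except for those of the supergravity-type potential.

\section{Intersecting branes and selection principle}\label{sec:scp}

Put $m=D-3$. By a choice of radial coordinate, a static metric with spherical, planar or hyperbolic sections ($k=1,0,-1$) can be written as
\be
\drm s^2=-\frac{P}{R^{2m}}\drm t^2+R^2\Bigl(\frac{\drm\rho^2}{m^2P}+\drm\Sigma_k^2\Bigr),\label{metric}
\ee
where $P$ and $R$ depend on $\rho$. We combine the radius and the scalars into $n$ unconstrained positive variables,
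\be
x_i=R^mX_i,\qquad\Pi\equiv\prod_ix_i^{N_i}=R^{m\gamma}.
\ee

Orthogonal intersections of M-branes, reduced on a torus, give solutions of (\ref{action}) with $\Lambda=0$. The weights are $(1,1,1)$ in $D=5$ and $(1,1,1,1)$ in $D=4$ \cite{Ts}. In these solutions, extremal or not, $x_i/\rho$ is the harmonic function $1+q_i/\rho$ of the $i$th brane. They therefore satisfy
\be
R^m(X_i-X_j)=q_i-q_j,\qquad{\cal A}_i=\frac{e_i}{R^mX_i}\,\drm t,\label{prop}
\ee
with constant $q_i$ and $e_i$. These relations involve neither $P$ nor the radial coordinate, and we take them as the property to be preserved.

For $D=4$ and $n=2$ one may write
\be
X_1=e^{a\phi/2},\quad X_2=e^{-\phi/2a},\quad N_1=\frac4{1+a^2}.\label{n2}
\ee
The first relation in (\ref{prop}) is then the function $R(\phi)$ of Ref.~\cite{Z05} (Appendix B there). The second replaces the argument by which that paper separates the equations for $\Xi$ and $\Lambda$.

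The field equations are reduced in Appendix \ref{app:eq}. One of them is $\sum_iN_ix_i''/x_i=0$, where a prime denotes $\drm/\drm\rho$. By (\ref{prop}) all the $x_i''$ are equal, so they vanish. For non-constant $R$ we can then rescale $t$ and $\rho$, and shift $\rho$, so that
\be
x_i=\rho+q_i.\label{line}
\ee
Each solution is thus a half-line in $x$-space, and on functions of $x$ the prime acts as $\sum_i\pa_i$, where $\pa_i=\pa/\pa x_i$.

As in Ref.~\cite{Z05}, the $q_i$ must be integration constants and must not enter the action. We accordingly adopt the following definition: \emph{a theory (\ref{action}) with continuously differentiable couplings belongs to the brane class if, for every $q\in\mathbb R^n$, it has a solution of the form (\ref{metric}), (\ref{prop}), (\ref{line}) on $\rho>-\min_iq_i$ with all $e_i\ne0$.} The function $P$ is arbitrary, and its zeros are horizons.

\section{Multi-brane class and couplings}\label{sec:class}

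The gauge couplings follow at once. The Maxwell equations state that $\Xi_i/X_i^2$ is constant along each line (\ref{line}). These lines cover the field space, and on each of them $X_i\to1$ as $\rho\to\infty$. With the normalization $\Xi_i=1$ in the vacuum we get
\be
\Xi_i=X_i^2.\label{Xi}
\ee
In the case (\ref{n2}), the $1/\Xi_i$ are the two exponentials $e^{-a\phi}$ and $e^{\phi/a}$ of Ref.~\cite{Z05}.

To find the potential, introduce
\be
U(x)=2R^2\Lambda/m^2,
\ee
which is homogeneous of degree $\gamma-2$ in $x$. By Appendix \ref{app:eq}, the remaining field equations are equivalent to
\ba
P''&=&2k+U,\label{eqP}\\
\frac{e_i^2}{N_i}&=&P-x_iP'+\frac12x_i^2P''-\frac{x_i^3\,\pa_iU}{2N_i}.\label{eqe}
\ea
Differentiating (\ref{eqe}) and using (\ref{eqP}) eliminates $P$, $k$ and the charges. We obtain the \emph{class equations}
\be
x_i\,\pa_iU'+3\,\pa_iU=N_iU',\qquad i=1,\dots,n.\label{class}
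\ee
This step needs no extra regularity. Equations (\ref{eqP}) and (\ref{eqe}) show that $\pa_iU$ has a continuous derivative along the lines, so (\ref{class}) holds in the sense of distributions.

Conversely, suppose that $U$ solves (\ref{class}), and take any $P$ obeying (\ref{eqP}) on a given line. The right-hand sides of (\ref{eqe}) are then constant, and adding a large constant to $P$ makes them all positive. Hence (\ref{Xi}) and (\ref{class}) characterize the brane class.

We first bound the number of solutions. For $i\ne j$, apply $x_j\pa_j$ to the $i$th equation (\ref{class}) and $x_i\pa_i$ to the $j$th, and subtract. The third derivatives cancel, and a further use of (\ref{class}) gives
\be
(x_i-x_j)\,\pa_i\pa_jU=N_i\pa_jU-N_j\pa_iU.\label{EPD}
\ee
Homogeneity adds $\sum_jx_j\pa_i\pa_jU=(\gamma-3)\pa_iU$.

Call a \emph{chamber} any of the $n!$ convex regions in which the $x_i$ are distinct and have a fixed order. In a chamber, these relations express all second derivatives of $U$ linearly through the first ones, with analytic coefficients. In particular the second derivatives are continuous. The gradient of $U$ then obeys a linear ordinary differential equation along any segment, so it is fixed by its value at one point. Finally, $U=\sum_ix_i\pa_iU/(\gamma-2)$. Thus \emph{in a chamber there are at most $n$ independent solutions.}

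Equations (\ref{EPD}) form the Euler--Poisson--Darboux system, whose solution by Euler integrals of Lauricella type is classical \cite{Ca}. This suggests the following construction. For each nonempty proper subset $I\subset\{1,\dots,n\}$ put
\be
\omega_I(z;x)=\prod_{i\in I}(x_i-z)_+^{N_i}\prod_{j\notin I}(z-x_j)_+^{N_j},
\ee
where $y_+=\max(y,0)$. This function is nonzero only for $\max_{j\notin I}x_j<z<\min_{i\in I}x_i$. Take real constants $g^2$ and $w_I$ of any sign, set $\omega=\sum_Iw_I\omega_I$, and define
\be
W=g^2\Pi+\int\omega\,\frac{\drm z}z,\qquad J=\int\omega\,\drm z.\label{WJ}
\ee
Since $\omega$ is unchanged by a common shift of $z$ and the $x_i$, a prime acts on these integrals by differentiating the power of $z$. In particular $J'=0$.

These integrals, and those with any other power of $z$, are continuously differentiable for all positive $x$, including coincident $x_i$. Indeed, $\pa_i$ produces only the integrable singularity $|x_i-z|^{N_i-1}$, and after shifting $z$ by $x_i$ the result is continuous by dominated convergence.

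Now divide the identity $(x_i-z)\pa_i\omega=N_i\omega$ by $z$ and integrate. Together with $x_i\pa_i\Pi=N_i\Pi$, this gives
\be
x_i\,\pa_iW=N_iW+\pa_iJ.\label{key}
\ee
Applying $l\ge1$ primes removes $J$:
\be
x_i\,\pa_iW^{(l)}+l\,\pa_iW^{(l-1)}=N_iW^{(l)}.\label{keyl}
\ee
For $l=3$ this is the class equation for $U=W''$, which also has the required degree $\gamma-2$. In terms of the scalars,
\ba
\Lambda&=&g^2\Lambda_0+m^2\sum_Iw_I\int\omega_I(z;X)\,\frac{\drm z}{z^3},\label{Lam}\\
\Lambda_0&=&\frac{m^2}2\Bigl[\Bigl(\sum_i\frac{N_i}{X_i}\Bigr)^2-\sum_i\frac{N_i}{X_i^2}\Bigr].
\ea

It remains to show that the constants are independent and that there are no other solutions. On the line (\ref{line}),
\be
U=g^2\Pi''+2\int\frac{\omega(y;q)\,\drm y}{(\rho+y)^3}.
\ee
The first term grows like $\rho^{\gamma-2}$ and the second decays, so $U$ determines $g^2$. The expansion of the second term in $1/\rho$ gives all moments of the continuous, compactly supported function $\omega(\,\cdot\,;q)$, and hence the function itself. The different $\omega_I(\,\cdot\,;q)$ are nonzero on disjoint intervals. Therefore \emph{the values of $U$ on one line determine $g^2$ and every $w_I$ whose interval is nonempty on that line.}

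In a chamber exactly $n-1$ of the intervals are nonempty. Thus (\ref{Lam}) supplies $n$ independent solutions there, which by the above bound are all of them.

A global solution must then have the form (\ref{Lam}) in each chamber, with constants that might depend on the chamber. By continuity the same formula holds on the closure of the chamber. The line $q=0$ lies in all the closures, so $g^2$ is common to all chambers. For a given $I$, the line with $q_i=1$ for $i\in I$ and $q_j=0$ for $j\notin I$ lies in the closure of every chamber in which $\omega_I$ appears. Hence $w_I$ is common to these chambers as well.

We have proved our first result: \emph{a theory belongs to the brane class if and only if its couplings are given by (\ref{Xi}) and (\ref{Lam}). The $2^n-1$ constants $g^2$ and $w_I$ are arbitrary and are uniquely determined by $\Lambda$.}

The term $\Lambda_0$ is the supergravity-type potential of Refs.~\cite{STU,Lu,DL}, written for general weights. For $n=2$ and a given sign of $\phi$ a single integral remains. It represents the Legendre functions of Ref.~\cite{Z05} and the hypergeometric functions of Ref.~\cite{FLW}.

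\section{Smooth couplings and spectrum of weights}\label{sec:spec}

The potentials (\ref{Lam}) are analytic inside the chambers, but generally not where two scalars coincide. Near the vacuum, put $x_i=1+\tau q_i$. As $\tau\to+0$,
\be
U-g^2\Pi''=2\tau^{\gamma+1}\bigl[J(q)+O(\tau)\bigr].\label{vac}
\ee
For $n=2$ this exponent was noted in Ref.~\cite{FLW}. Since $\gamma+1>3$, the $w_I$ affect neither the vacuum value $\Lambda=(D-1)(D-2)g^2$ nor the scalar masses.

An effective theory should, however, have a Taylor expansion about its vacuum. Let us call $\Lambda$ \emph{smooth} if near the vacuum it has five continuous derivatives for $D=4$, or four for $D\ge5$. Our second result is that \emph{the smooth members of the brane class form a space of the dimension shown in Table \ref{tab}, and each of them is real-analytic on the whole field space.}

\begin{table}[t]
\begin{tabular}{llccc}
\hline\hline
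$D$ & weights & ~one chamber~ & ~global~ & ~smooth\\
\hline
$\ge6$ & any & $n$ & $2^n-1$ & $1$\\
$4,5$~~ & not all integer & $n$ & $2^n-1$ & $2$\\
$4,5$ & all integer & $n$ & $2^n-1$ & $n$\\
\hline\hline
\end{tabular}
\caption{Number of independent potentials in the brane class.}\label{tab}
\end{table}

The upper bounds are proved in Appendix \ref{app:count}. Here we exhibit analytic potentials which attain them. For $D\ge6$ the potential $\Lambda_0$ suffices, so let $D=4$ or $5$. Define polynomials $c_l$ by
\be
\prod_i(1+\tau x_i)^{N_i}=\sum_{l\ge0}c_l(x)\,\tau^l.
\ee
Differentiation gives $x_i\pa_ic_l=N_ic_l-\pa_ic_{l+1}$, and summing over $i$ gives $c_{l+1}'=(\gamma-l)c_l$. Since $\gamma$ is now an integer, the pair
\be
W=(g^2-\alpha)\Pi+\alpha\,c_\gamma,\qquad J=-\alpha\,c_{\gamma+1}\label{Wal}
\ee
obeys (\ref{key}) and $J'=0$ for any constant $\alpha$. As $c_\gamma''=2c_{\gamma-2}$, the class contains
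\be
\Lambda=(g^2-\alpha)\Lambda_0+\alpha\tilde\Lambda,\label{Lal}
\ee
where
\be
\tilde\Lambda=\begin{cases}\frac12\bigl(\sum_iN_iX_i\bigr)^2-\frac12\sum_iN_iX_i^2,&D=4,\\[3pt]
4\sum_iN_iX_i,&D=5.\end{cases}
\ee
If some $N_i$ is not an integer, $\Pi''$ behaves as $x_i^{N_i-2}$ at small $x_i$ and is not a polynomial. The two terms in (\ref{Lal}) are then independent, which gives the second row of the table.

If all weights are integers, then $c_\gamma=\Pi$ and $\alpha$ drops out. In its place take constants $\chi_i$ with $\sum_i\chi_i=0$, and put
\be
W=g^2\Pi+\sum_i\chi_i\int^{x_i}\prod_l(x_l-z)^{N_l}\,\frac{\drm z}z.\label{Wchi}
\ee
The common lower limit cancels. This is (\ref{WJ}) with $w_I=(-1)^{\sum_{j\notin I}N_j}\sum_{i\in I}\chi_i$, so different $\chi_i$ give different potentials. The integrals in (\ref{Lam}) are now elementary. With $c_l=c_l(X)$, we find for $D=4$
\ba
\Lambda&=&c_2\Bigl(g^2+\sum_i\chi_i\ln X_i\Bigr)\nn\\
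&&+\sum_i\chi_i\Bigl(\frac{X_i^2-X_i^{-2}}2-c_1X_i+\frac{c_3}{X_i}\Bigr),\label{L4}
\ea
and for $D=5$
\ba
\Lambda&=&4c_1\Bigl(g^2+\sum_i\chi_i\ln X_i\Bigr)\nn\\
&&+4\sum_i\chi_i\Bigl(\frac{c_2}{X_i}-X_i-\frac1{2X_i^2}\Bigr).\label{L5}
\ea
These potentials are analytic and contain $n$ independent constants, which gives the last row.

As a check, take $N=(2,2)$, $X_1=1/X_2=e^{\phi/2}$, $g^2=-\lambda$ and $\chi_1=-\chi_2=2\chi$. Then (\ref{L4}) becomes
\[
-2\lambda(\cosh\phi+2)-4\chi\bigl[3\sinh\phi-\phi(\cosh\phi+2)\bigr],
\]
which is the $a=1$ potential of Ref.~\cite{Z05}. Likewise, (\ref{L5}) with $N=(2,1)$ is the logarithmic five-dimensional potential of Ref.~\cite{FLW}.

We can now return to the quantization of $a$. Reference \cite{Z05} requires the general solution of the class equation to be real, single-valued and regular. It concludes that the Legendre order, which is $2-N_1$ in our notation, must be an integer. This conclusion does not hold. For $n=2$, $D=4$ and any non-integer $N_1$, both solutions $\Lambda_0(\phi)$ and $\tilde\Lambda=\Lambda_0(-\phi)$ are sums of real exponentials, as can already be seen in Refs.~\cite{FLW,AAGT}.

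With more scalars the same requirement does become restrictive. Every solution in a chamber extends to a smooth potential exactly when the last column of Table \ref{tab} equals $n$. Hence \emph{for $n\ge3$, the general solution of the class equations in a chamber extends smoothly if and only if, up to ordering,}
\be
(D;N)=(4;1,1,1,1),\ (4;2,1,1),\ (5;1,1,1).\label{list}
\ee
These are the two M-brane intersections of Sec.~\ref{sec:scp} and the truncation of the four-dimensional one with two charges equal. The criterion makes no use of supersymmetry, yet it bounds both the dimension and the number of fields.

Further truncations are obtained by setting $X_i=X_j$, which merges two constituents into one of weight $N_i+N_j$. The potential allows this because (\ref{EPD}) gives $\pa_iU/N_i=\pa_jU/N_j$ at $x_i=x_j$. In $D=4$ the resulting weights are $N=1,2,3,4$, so that
\be
a^2=4/N-1=3,\ 1,\ 1/3,\ 0.
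\ee
These are the values known from string compactifications and their bound states \cite{HT}.

\section{Effective theories and their black holes}\label{sec:bh}

For any member of the class, the general solution of (\ref{eqP}) is $P=k\rho^2+p_1\rho+p_0+W$, that is,
\be
P=k\rho^2+p_1\rho+p_0+g^2\Pi+\int\frac{\omega(y;q)\,\drm y}{\rho+y}.\label{solP}
\ee
Equation (\ref{key}), together with (\ref{keyl}) for $l=1,2$, gives
\[
\tfrac12x_i^3\,\pa_iW''=N_i\bigl(W-x_iW'+\tfrac12x_i^2W''\bigr)+\pa_iJ.
\]
Substituting this in (\ref{eqe}), we find the charges:
\be
e_i^2=N_i\bigl(kq_i^2-p_1q_i+p_0\bigr)-\pa_iJ(q).\label{sole}
\ee
The other fields are
\be
R^{m\gamma}=\prod_i(\rho+q_i)^{N_i},\quad X_i=\frac{\rho+q_i}{R^m},\quad{\cal A}_i=\frac{e_i\,\drm t}{\rho+q_i}.
\ee
Up to a shift of $\rho$ there are $n+1$ parameters, as many as a mass and $n$ charges. At large $R$,
\ba
-g_{tt}&=&g^2R^2+k-{\cal M}/R^m+O(R^{-2m}),\nn\\
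{\cal M}&=&\frac{2k}\gamma\sum_iN_iq_i-p_1.\label{mass}
\ea
For $k=1$ the solution is therefore asymptotically anti-de Sitter, flat or de Sitter, according to the sign of $g^2$.

\emph{For $g^2\ge0$, every theory in the class has spherical black holes with any prescribed horizon values of the scalars.} To see this, let $q_i=\ell\hat q_i$, where the $\hat q_i>0$ are the prescribed values and $\ell>0$ is small. Choose $p_0=-W(q)$ and $p_1=\frac12\min_iq_i$, so that $P(0)=0$. Both $W$ and $\pa_iJ$ are homogeneous of degree $\gamma>2$, so (\ref{sole}) gives
\[
e_i^2/N_i\ge\tfrac12q_i^2+O(\ell^\gamma)>0.
\]
The derivative of the integral in (\ref{solP}) is $O(\ell^{\gamma-1})$ uniformly in $\rho\ge0$, whereas $p_1$ is of order $\ell$. Hence $P'>0$ for $\rho\ge0$. Thus $\rho=0$ is a non-degenerate outer horizon, and $P$, $R$, $X_i$ and $F_i$ are analytic in $\rho$ on and outside it. The inequalities are strict, so they hold on an open set of the $n+1$ parameters. The first law is verified in Appendix \ref{app:law}.

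For smooth potentials the solution is elementary. Both (\ref{Wal}) and (\ref{Wchi}) have the form $W=h\Pi+B$, where $B$ is a polynomial in $x$ and
\be
h=g^2-\alpha\quad\text{or}\quad h=g^2+\sum_i\chi_i\ln x_i.
\ee
In both cases $W-g^2\Pi\to0$ at large $\rho$. For (\ref{Wal}) this holds because $c_\gamma(x)=\sum_{l\le\gamma}c_l(q)\rho^{\gamma-l}$ is the polynomial part of $\Pi$. Equation (\ref{key}) now reads $\pa_iJ=\chi_i\Pi+x_i\pa_iB-N_iB$, with $\chi_i=0$ in the first case. This is a polynomial identity in $\rho$, which we may evaluate at $\rho=-q_i$. Equations (\ref{solP}) and (\ref{sole}) then become
\be
P=h\,\Pi+\hat P(\rho),\qquad e_i^2=N_i\hat P(-q_i),\label{elem}
\ee
where $\hat P$ is any polynomial such that $P=g^2\Pi+k\rho^2+O(\rho)$ at infinity. In particular, the black holes of Ref.~\cite{STU} extend to exact solutions of a three-parameter deformation of the $U(1)^4$ potential and of a two-parameter deformation of the $U(1)^3$ potential.

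The new terms can also support a horizon when the gauge fields are switched off. Take $D=4$, $k=1$ and $N=(1,1,1,1)$. Expanding $h\Pi$ at infinity shows that $\hat P=0$ is allowed precisely when
\be
\sum_i\chi_iq_i=0,\qquad\sum_i\chi_iq_i^2=-2.
\ee
For example, let $\chi_i=\chi_0(-1,2,-2,1)$ with $\chi_0>0$. A one-parameter family of solutions is given by $q_4=0$, $q_1=2(q_2-q_3)$ and
\be
\chi_0(q_2-q_3)(q_2-3q_3)=1,\qquad q_2>3q_3>0.
\ee
The metric is
\ba
\drm s^2&=&-R^2h\,\drm t^2+\frac{\drm\rho^2}{R^2h}+R^2\drm\Sigma_1^2,\nn\\
h&=&g^2+\chi_0\ln\frac{\rho\,(\rho+q_2)^2}{(\rho+q_1)(\rho+q_3)^2},
\ea
with $R^4=\rho(\rho+q_1)(\rho+q_2)(\rho+q_3)$.

Here $h=g^2+\rho^{-2}+O(\rho^{-3})$, so the polynomial $R^4h'$ is linear in $\rho$. Thus $h$ rises from $-\infty$ at $\rho=0$ to a single maximum and then decreases to $g^2$. For $g^2\ge0$ it has exactly one zero, which is simple and shields the singularity at $\rho=0$. Since the $q_i$ are distinct, the functions $1$ and $\ln(\rho+q_i)$ are linearly independent, and no linear combination of the three dilatons is constant. At $g=0$ we have a neutral, asymptotically flat black hole with three scalar fields.

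\section{Conclusion}

We have solved the reconstruction problem of Ref.~\cite{Z05} for any number of constituents and any $D\ge4$. The brane property fixes the gauge couplings and leaves exactly the potentials (\ref{Lam}), each of which comes with the solution (\ref{solP}), (\ref{sole}). The uniqueness found in Ref.~\cite{DL} for a prescribed blackening function persists without that restriction for smooth potentials in $D\ge6$, but not in $D=4,5$. With several scalars, the demand that all local solutions extend smoothly leaves only the three sectors (\ref{list}).

These statements concern static electric solutions of the skeleton (\ref{action}), whose scalar kinetic term is that of the seed branes. The selection principle itself remains a postulate. We have not shown that the logarithmic terms in (\ref{L4}) and (\ref{L5}) arise from a compactification or admit a supersymmetric completion. These questions, the inclusion of axions and the stability of the black holes are left for future work.

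\appendix

\section{Reduced field equations}\label{app:eq}

In the metric (\ref{metric}) one has $\Box\psi=m^2R^{-2}(P\psi')'$ for any $\psi(\rho)$. If $a,b$ label directions along $\Sigma_k$, the Ricci tensor is given by
\ba
{\cal R}^t_t&=&-\Box\ln\bigl(|P|^{1/2}R^{-m}\bigr),\nn\\
{\cal R}^a_b&=&\bigl(mk/R^2-\Box\ln R\bigr)\delta^a_b,\nn\\
{\cal R}^\rho_\rho-{\cal R}^t_t&=&-\frac{\gamma m^2P}{2R^2}\,\frac{(R^m)''}{R^m}.\nn
\ea
The Einstein equations are
\ba
{\cal R}_{\mu\nu}&=&\frac12\sum_iN_i\,\pa_\mu\ln X_i\,\pa_\nu\ln X_i-\frac{\Lambda g_{\mu\nu}}{D-2}\nn\\
&&+\frac12\sum_i\Xi_i\Bigl[F_{i\mu\sigma}F_{i\nu}{}^\sigma-\frac{F_i^2g_{\mu\nu}}{2(D-2)}\Bigr].\nn
\ea
The difference of the mixed $\rho\rho$ and $tt$ components is
\be
\gamma\frac{(R^m)''}{R^m}+\sum_iN_i\Bigl(\frac{X_i'}{X_i}\Bigr)^2\equiv\sum_iN_i\frac{x_i''}{x_i}=0.
\ee
The Maxwell equations are $(\Xi_iR^{2m}{\cal A}_{it}')'=0$. These two equations were used to obtain (\ref{line}) and (\ref{Xi}).

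It follows that $\Xi_iF_i^2=-2m^2e_i^2/(R^2x_i^2)$. Put
\[
v=\frac1\gamma\sum_i\frac{N_i}{x_i},\qquad{\cal E}=\frac1\gamma\sum_i\frac{e_i^2}{x_i^2},
\]
so that $v=(\ln R^m)'$. The $ab$ and $tt$ equations become
\ba
(Pv)'&=&k+U/\gamma-{\cal E},\label{ab}\\
\tfrac12P''-(Pv)'&=&\bigl(\tfrac12-\tfrac1\gamma\bigr)U+{\cal E}.\label{tt}
\ea
Regard $\Lambda$ as a function of $x$ of degree zero. The scalar equations are
\[
N_i\Box\ln X_i-\tfrac12X_i^2F_i^2+x_i\pa_i\Lambda=N_i\zeta,
\]
where the Lagrange multiplier $\zeta$ is fixed by summing over $i$. They give
\be
\Bigl(\frac P{x_i}-Pv\Bigr)'+\frac{e_i^2}{N_ix_i^2}={\cal E}+\Bigl(\frac12-\frac1\gamma\Bigr)U-\frac{x_i\pa_iU}{2N_i}.\label{sc}
\ee

The sum of (\ref{ab}) and (\ref{tt}) is Eq.~(\ref{eqP}). The sum of (\ref{ab}) and (\ref{sc}) is
\be
\Bigl(\frac P{x_i}\Bigr)'+\frac{e_i^2}{N_ix_i^2}=k+\frac U2-\frac{x_i\pa_iU}{2N_i},\label{comb}
\ee
which, in view of (\ref{eqP}), is Eq.~(\ref{eqe}). Conversely, averaging (\ref{comb}) with weights $N_i/\gamma$ and using the homogeneity of $U$ returns (\ref{ab}), and hence also (\ref{tt}) and (\ref{sc}).

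\section{Counting smooth couplings}\label{app:count}

First, $J$ determines the $w_I$. Indeed, if $J\equiv0$, then (\ref{key}) makes $W$ a constant multiple of $\Pi$, and all $w_I$ vanish by the uniqueness proved in Sec.~\ref{sec:class}. It is therefore enough to count the functions $J$ which belong to smooth potentials, and to add one for $g^2$.

If $\Lambda$ is smooth, we may compare (\ref{vac}) with Taylor's formula for $U-g^2\Pi''$. For $D\ge6$ the exponent $\gamma+1$ lies strictly between $3$ and $4$, so $J\equiv0$. This gives the first row of Table \ref{tab}.

For $D=4,5$ the comparison shows that $J$ is a homogeneous polynomial of degree $\gamma+1$. Write (\ref{key}) as $\pa_i(W/\Pi)=\pa_iJ/(x_i\Pi)$. Equality of the mixed derivatives gives
\[
(x_i-x_j)\,\pa_i\pa_jJ=N_i\pa_jJ-N_j\pa_iJ.
\]
In multi-index notation let $J=\sum_{|\nu|=\gamma+1}d_\nu x^\nu/\nu!$, and let $1_i$ be the $i$th unit vector. Comparing coefficients, we find for every $\beta$ with $|\beta|=\gamma$
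\be
(\beta_i-N_i)\,d_{\beta+1_j}=(\beta_j-N_j)\,d_{\beta+1_i}.\label{rec}
\ee
Thus, if $i\ne j$, $\nu_j>0$ and $\nu_i\ne N_i$, the coefficient $d_\nu$ is a fixed multiple of $d_{\nu-1_j+1_i}$.

Suppose that one weight, say $N_1$, is not an integer. Then this step is always available with $i=1$. Repeating it expresses every coefficient through that of $x_1^{\gamma+1}$. There is at most one independent $J$, which gives the second row.

Suppose instead that all weights are integers. If $\nu_i<N_i$ for some $i$, then $\nu_j\ge N_j+1$ for some $j$, because $|\nu|>\gamma$. The step from $\nu$ to $\nu-1_j+1_i$ is available, and it lowers $\sum_l(N_l-\nu_l)_+$ by one. The process stops when $\nu_l\ge N_l$ for all $l$, that is, at one of the $n$ indices $N+1_l$. Finally, the coefficient of $x^N$ in $J'=0$ gives $\sum_ld_{N+1_l}=0$. There are at most $n-1$ independent $J$, which gives the last row.

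\section{First law}\label{app:law}

Place the horizon at $\rho=0$, so that $x_i=q_i$ and $p_0=-W$ there. Let $\Omega$ be the volume of $\Sigma_k$. As in Ref.~\cite{FLW}, we read off the mass from (\ref{mass}), $M=(D-2)\Omega{\cal M}$. For $g=0$ and $k=1$ this is the ADM mass. The temperature, entropy, charges and potentials are
\ba
&&T=\frac{mP'}{4\pi\sqrt\Pi},\qquad S=4\pi\Omega\sqrt\Pi,\nn\\
&&Q_i=m\Omega e_i,\qquad\Phi_i=e_i/q_i,\nn
\ea
all evaluated at the horizon. The first law $\delta M=T\delta S+\sum_i\Phi_i\delta Q_i$ is then equivalent to
\be
\gamma\,\delta{\cal M}=P'\,\delta\ln\Pi+\sum_i\delta(e_i^2)/q_i.\label{law}
\ee

We vary within a chamber, a restriction which is unnecessary for smooth potentials. Equation (\ref{key}) implies
\ba
\delta W&=&W\,\delta\ln\Pi+\sum_i\pa_iJ\,\delta x_i/x_i,\nn\\
W'&=&W(\ln\Pi)'+\sum_i\pa_iJ/x_i.\nn
\ea
Equating the $\rho$-derivative of the first line to the variation of the second gives
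\[
\sum_i\delta(\pa_iJ)/x_i=W'\,\delta\ln\Pi-(\ln\Pi)'\,\delta W.
\]
Now vary (\ref{sole}) and use $\delta p_0=-\delta W$:
\[
\sum_i\frac{\delta(e_i^2)}{q_i}=2k\sum_iN_i\delta q_i-\gamma\,\delta p_1-(p_1+W')\,\delta\ln\Pi.
\]
Since $P'=p_1+W'$ at the horizon, this is (\ref{law}).

\begin{thebibliography}{99}

\bibitem{Z05} K.~G.~Zloshchastiev, ``Generic approach to dimensional reduction and selection principle for low-energy limit of M theory,'' hep-th/0512128.

\bibitem{Z01} K.~G.~Zloshchastiev, Phys. Rev. D {\bf 64}, 084026 (2001).

\bibitem{Z04} K.~G.~Zloshchastiev, Phys. Rev. Lett. {\bf 94}, 121101 (2005).

\bibitem{GZ} C.~J.~Gao and S.~N.~Zhang, Phys. Rev. D {\bf 70}, 124019 (2004).

\bibitem{An} A.~Anabal\'on, JHEP {\bf 06}, 127 (2012), arXiv:1204.2720.

\bibitem{AAM} A.~Anabal\'on, D.~Astefanesei and R.~Mann, JHEP {\bf 10}, 184 (2013), arXiv:1308.1693.

\bibitem{Lu} H.~L\"u, ``Charged dilatonic AdS black holes and magnetic AdS$_{D-2}\times R^2$ vacua,'' arXiv:1306.2386.

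\bibitem{FLW} X.-H.~Feng, H.~L\"u and Q.~Wen, ``Scalar hairy black holes in general dimensions,'' arXiv:1312.5374.

\bibitem{FKN} F.~Faedo, D.~Klemm and M.~Nozawa, JHEP {\bf 11}, 045 (2015), arXiv:1505.02986.

\bibitem{AAGT} A.~Anabal\'on, D.~Astefanesei, A.~Gallerati and M.~Trigiante, arXiv:1712.06971; arXiv:2012.09877.

\bibitem{XL} Z.-X.~Xiong and H.~L\"u, ``Kasner singularity of black holes in Einstein-scalar gravity,'' arXiv:2602.22314.

\bibitem{No} M.~Nozawa, ``Hairy Taub-NUT solution in gauged supergravity,'' arXiv:2609.32139.

\bibitem{STU} K.~Behrndt, M.~Cveti\v c and W.~A.~Sabra, hep-th/9810227; M.~J.~Duff and J.~T.~Liu, hep-th/9901149; M.~Cveti\v c {\it et al.}, hep-th/9903214.

\bibitem{ML} L.~Ma and H.~L\"u, arXiv:2611.13074; arXiv:2611.41150.

\bibitem{DL} R.~Deshpande and O.~Lunin, ``Multi-charged geometries with cosmological constant,'' arXiv:2408.08254.

\bibitem{Ts} A.~A.~Tseytlin, hep-th/9604035; I.~R.~Klebanov and A.~A.~Tseytlin, hep-th/9604166; M.~Cveti\v c and A.~A.~Tseytlin, hep-th/9606033.

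\bibitem{Ca} B.~C.~Carlson, {\it Special Functions of Applied Mathematics} (Academic Press, New York, 1977).

\bibitem{HT} C.~M.~Hull and P.~K.~Townsend, hep-th/9410167; M.~J.~Duff and J.~Rahmfeld, hep-th/9605085.

\end{thebibliography}

\end{document}
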